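\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmMain}{Theorem \ref{Thm:Main}}
\newtheorem*{thmSparse}{Theorem \ref{Thm:Sparse}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{que}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\fr}{Fra\"iss\'e }
\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
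\newcommand{\bW}{\mathbf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\frakX}{\mathfrak{X}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Infinite-dimensional Ramsey theory\\ beyond free amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an infinite counterpart of the Hubi\v{c}ka--Ne\v{s}et\v{r}il theorem for binary languages. Suppose that the obstructions to completing a partial structure inside a binary \fr structure are cycles or have bounded size. Then the \fr structure has finite big Ramsey degrees and admits a recurrent big Ramsey structure satisfying the theorems of Galvin--Prikry and Silver. This follows from a sparse Ramsey theorem which holds for every finitely bounded binary \fr structure, and which we derive from finite Ramsey theory by means of a single idempotent. We also show that ultrahomogeneity cannot be omitted, and we answer a question of Dobrinen and Zucker with a \fr structure that has a big Ramsey structure but no recurrent one.
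\end{abstract}

\section{Introduction}

Ramsey's theorem concerns colorings of the subsets of $\omega$ of a given finite size. Galvin and Prikry \cite{GP} and Silver \cite{Silver} extended it to Borel and analytic partitions of the infinite subsets. Ellentuck's theorem \cite{Ellentuck} covers all \emph{Souslin-measurable} partitions, whose pieces lie in the least $\sigma$-algebra that contains the open sets and is closed under the Souslin operation. Kechris, Pestov, and Todorcevic \cite{KPT} asked for versions of these theorems in which $\omega$ is replaced by a \emph{\fr structure}, that is, a countably infinite ultrahomogeneous structure.

We fix some terminology. Structures are relational, and $\emb(\bA,\bM)$ is the set of embeddings of $\bA$ into $\bM$, with the topology of pointwise convergence. Let $\bM$ be countably infinite and let $\bA$ be a finite substructure. The \emph{big Ramsey degree} of $\bA$ is the least $t$, if there is one, such that every finite coloring of $\emb(\bA,\bM)$ takes at most $t$ values on $\eta\circ\emb(\bA,\bM)$ for some $\eta\in\emb(\bM,\bM)$. An expansion $\bM'$ of $\bM$ colors each member of $\emb(\bA,\bM)$ by the expansion it induces on $\bA$. It is a \emph{big Ramsey structure} \cite{ZDyn} if, for every $\bA$, the number of colors is finite and equal to the big Ramsey degree, and every color appears in every copy of $\bM$. It is \emph{recurrent} if every copy of $\bM$ in $\bM$ contains a copy of $\bM'$. We say that $\bM'$ has the \emph{Galvin--Prikry property} if for every substructure $\Theta\subseteq\bM'$, finite or infinite, and every finite Souslin-measurable coloring of $\emb(\Theta,\bM')$, there is $h\in\emb(\bM',\bM')$ such that $h\circ\emb(\Theta,\bM')$ is monochromatic.

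Big Ramsey degrees were first determined for the rationals \cite{Devlin} and the Rado graph \cite{Sauer06,LSV}. Dobrinen \cite{D3,DHenson} proved that they are finite for the Henson graphs, and Zucker \cite{ZUpper} did so for all finitely constrained binary free amalgamation classes. Recurrent big Ramsey structures for those classes were found in \cite{Exact}. Following work of Dobrinen \cite{DRado,DSDAP}, Dobrinen and Zucker \cite{DZ} then proved that these have the Galvin--Prikry property. Their proof uses forcing, and it relies on free amalgamation to extend any set of types without restricting its future. Todorcevic and Unger \cite{TU} have since given elementary arguments for the rationals and the Rado graph.

Less is known without free amalgamation. Hubi\v{c}ka \cite{Hub} used the Carlson--Simpson theorem to show that the generic partial order has finite big Ramsey degrees, and these were characterized in \cite{Poset}. Balko, Chodounsk\'y, Hubi\v{c}ka, Kone\v{c}n\'y, Ne\v{s}et\v{r}il, and Vena \cite{Cycles} obtained finiteness for binary structures described by forbidden cycles. They also announced finiteness when finitely many cliques are forbidden as well \cite[Theorem 2]{Cycles}; we know of no published proof. A related tree theorem, which reproves Zucker's result without forcing, appears in \cite{Succ}.

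For classes of finite structures there is a general theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN}. Roughly, it says that an ordered strong amalgamation class is Ramsey whenever it is \emph{locally finite}, meaning that a partial structure can be completed as soon as all its small parts can. Its core is a Ramsey theorem in which the coloring is placed on a sparse partial structure. The authors of \cite{Cycles} describe their result as a first step towards a version for countable structures. This suggests the first problem below. The second is listed as open in \cite{DZ}.
\begin{quote}
Does local finiteness imply finite big Ramsey degrees, and does it imply an infinite-dimensional Ramsey theorem?
\end{quote}
\begin{quote}
Must a \fr structure with a big Ramsey structure have a recurrent one?
\end{quote}

We answer the first question positively for binary languages, with local finiteness taken in its uniform form, and we answer the second negatively. Call a \fr structure $\bK$ \emph{binary} if its language is finite and has arity at most two. Call it \emph{finitely bounded} if there is $N$ such that a finite structure embeds into $\bK$ whenever all its substructures of size at most $N$ do. A \emph{$\bK$-graph} is a graph whose vertices and edges are labeled by types of points and pairs of $\bK$, and a \emph{completion} is a label-preserving map into $\bK$. A $\bK$-graph is \emph{$n$-consistent} if each closed walk, and each subgraph with at most $n$ vertices, can be completed on its own. We say that $\bK$ is \emph{locally finite up to cycles} if for some $n$, every finite $n$-consistent $\bK$-graph has a completion (Definition~\ref{Def:Consistent}). Long cycles are allowed as obstructions so as to include orders and equivalence relations.

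\begin{thmMain}
Let $\bK$ be a binary \fr structure which is locally finite up to cycles. Let $\bM$ be $\bK$, or any infinite structure in a finite relational language interpretable in $\bK$ without parameters. Then $\bM$ has finite big Ramsey degrees and admits a recurrent big Ramsey structure in a finite language. Every such big Ramsey structure has the Galvin--Prikry property.
\end{thmMain}

For free amalgamation classes, this recovers the main theorem of \cite{ZUpper}, the existence statement of \cite{Exact}, and \cite[Theorem 7.4]{DZ}. It also applies to the generic partial order, to integer metric spaces of bounded diameter with forbidden unit simplices, to the primitive metrically homogeneous graphs of finite diameter in Cherlin's catalogue, and to free superpositions of these (Example~\ref{Exa:Examples}). For these particular examples, finiteness of the degrees was known or announced. The infinite-dimensional theorem appears to be new already for the partial order. Our proof produces the big Ramsey structure abstractly and does not describe it explicitly, as \cite{Exact,Poset} do.

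Theorem~\ref{Thm:Main} follows from the next result, which makes no assumption about completions.

\begin{thmSparse}
Every finitely bounded binary \fr structure $\bK$ has an expansion $\bK^*$ in a finite language such that, for each $n$, some countable $n$-consistent $\bK$-graph $G$ has the following property. Given finitely many non-empty substructures $\Theta_i\subseteq\bK^*$ and finite Souslin-measurable colorings $\chi_i$ of $G^{\Theta_i}$, there is a homomorphism $\eta\colon\bK\to G$ such that each $\chi_i$ is constant on $\eta\circ\emb(\Theta_i,\bK^*)$.
\end{thmSparse}

The proof uses neither forcing nor any infinite partition theorem for trees or words. We replace the tree of types of $\bK$ by a tower of sparse complexes, each of which is Ramsey over the one below. Finite Ramsey theory then gives ultrafilters for passing from one level to the next, compatible with restriction to subsets. Such families of ultrafilters generate a compact semigroup. An idempotent in it absorbs, for all sets of types at once, the levels at which nothing happens to that set.

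Section~\ref{Sec:Recurrent} reduces Theorem~\ref{Thm:Main} to a canonization statement, and Section~\ref{Sec:Completions} discusses completions. Section~\ref{Sec:Types} defines $\bK^*$, Section~\ref{Sec:Towers} builds $G$, and Section~\ref{Sec:Main} proves the two theorems. Section~\ref{Sec:Optimality} gives two counterexamples. Theorem~\ref{Thm:NonHomogeneous} exhibits a universal graph with a single obstruction and an infinite big Ramsey degree, so ultrahomogeneity is needed. Theorem~\ref{Thm:NonRecurrent} answers the second question above.

\section{Recurrent big Ramsey structures}\label{Sec:Recurrent}

In this section all languages are finite. Throughout the paper, types are quantifier-free. Given an expansion $\bM^*$ of $\bM$ and $\eta\in\emb(\bM,\bM)$, we write $\bM^*{\cdot}\eta$ for the expansion of $\bM$ obtained by pulling $\bM^*$ back along $\eta$.

\begin{defin}\label{Def:Canonizing}
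An expansion $\bM^*$ of a countably infinite structure $\bM$ is \emph{canonizing} if for any finitely many non-empty substructures $\Theta_i\subseteq\bM^*$ and finite Souslin-measurable colorings $\chi_i$ of $M^{\Theta_i}$, there is $\eta\in\emb(\bM,\bM)$ such that each $\chi_i$ is constant on $\eta\circ\emb(\Theta_i,\bM^*)$.
\end{defin}

Here $\eta$ need not preserve $\bM^*$, and $\bM^*$ may have far more types than necessary. The next proposition corrects both defects. Its finite-dimensional part is close to a theorem of Hubi\v{c}ka and Zucker \cite[Theorem 3.18]{HZ}. We use canonical functions in the sense of \cite{BPT}.

\begin{prop}\label{Prop:Extract}
If $\bM$ has a canonizing expansion, then $\bM$ has finite big Ramsey degrees and admits a recurrent big Ramsey structure in a finite language. Every such big Ramsey structure has the Galvin--Prikry property.
\end{prop}

\begin{proof}
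Let $\bM^*$ be canonizing, and let $q\geq2$ bound its arities. Call $\eta\in\emb(\bM,\bM)$ \emph{canonical} if the $\bM^*$-type of $\eta(\bar x)$ depends only on that of $\bar x$, for $\bar x\in M^q$. The resulting map on types is the \emph{behavior} of $\eta$. The behaviors form a finite monoid $B$. By applying Definition~\ref{Def:Canonizing} to finite substructures, we see that for each $\theta\in\emb(\bM,\bM)$ some $\theta\theta'$ with $\theta'\in\emb(\bM,\bM)$ is canonical. For the same reason, the embedding in that definition can be taken canonical.

Choose a canonical $\eta$ whose behavior $b$ has an image of least size. Replacing $\eta$ by a power, assume $b^2=b$. Put $\bM^\dagger=\bM^*{\cdot}\eta$. For any $c\in B$, minimality implies that $bc$ permutes the image of $b$, so $(bc)^kb=b$ for some $k\geq1$. Therefore
\begin{equation}\label{Eq:Power}
\text{for every canonical $\zeta$, there is $k\geq 1$ with }(\zeta\eta)^k\in\emb(\bM^\dagger,\bM^\dagger).
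\end{equation}
Every copy of $\bM$ contains the image of a canonical $\zeta$, so $\bM^\dagger$ is recurrent.

Let $\Theta\subseteq\bM^\dagger$, and let $\chi$ be a finite Souslin-measurable coloring of the closed set $\emb(\Theta,\bM^\dagger)\subseteq M^\Theta$. Extend $\chi$ to $M^\Theta$ by a constant. For $c\in B$, let $\Theta_c$ be the structure that $\bM^*{\cdot}(g\eta)$ induces on the points of $\Theta$, where $g$ is any canonical map with behavior $c$. It depends only on $c$, it embeds into $\bM^*$, and
\[
g\eta\circ\emb(\Theta,\bM^\dagger)\subseteq\emb(\Theta_c,\bM^*).
\]
Choose a canonical $\zeta$ such that $\chi$ is constant on $\zeta\circ\emb(\Theta_c,\bM^*)$ for each $c\in B$, and take $k$ from \eqref{Eq:Power}. Then $(\zeta\eta)^k=\zeta g\eta$ for the canonical map $g=(\eta\zeta)^{k-1}$. Hence $\chi$ is constant on $(\zeta\eta)^k\circ\emb(\Theta,\bM^\dagger)$, and $\bM^\dagger$ has the Galvin--Prikry property.

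As in \cite[Proposition 2.7]{DZ}, it follows that $\bM^\dagger$ is a big Ramsey structure. Indeed, by recurrence each expansion of a finite $\bA$ that occurs in $\bM^\dagger$ occurs in every copy of $\bM$. By the Galvin--Prikry property, any finite coloring can be made constant on each of these finitely many expansions in turn.

Now let $\bM'$ be any recurrent big Ramsey structure for $\bM$ in a finite language, and let $q'\geq q$ bound its arities. Choose $\theta\in\emb(\bM^\dagger,\bM^\dagger)$ such that the $\bM'$-type of $\theta(\bar x)$ depends only on the $\bM^\dagger$-type of $\bar x$, for $\bar x\in M^{q'}$. Both expansions are big Ramsey structures, so this map on types is a surjection between finite sets of equal size. Thus $\bM'{\cdot}\theta$ and $\bM^\dagger$ have the same partial isomorphisms, and $\bM'{\cdot}\theta$ has the Galvin--Prikry property. By recurrence there is $\psi\in\emb(\bM',\bM'{\cdot}\theta)$. Given a coloring $\chi$ of $\emb(\Theta,\bM')$, let $h$ witness the Galvin--Prikry property of $\bM'{\cdot}\theta$ for the coloring $f\mapsto\chi(\theta f)$. Then $\theta h\psi$ works for $\chi$.
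\end{proof}

\begin{prop}\label{Prop:Interpret}
If a \fr structure $\bK$ has a canonizing expansion $\bK^*$, then every infinite structure $\bM$ interpretable in $\bK$ without parameters has a canonizing expansion.
\end{prop}

\begin{proof}
The points of $\bM$ are equivalence classes of $d$-tuples from $\bK$. Choose a representative $r(a)$ of each point $a$. Expand $\bM$ to $\bM^*$ by the relations $R(r(a_1)_{i_1},\dots,r(a_k)_{i_k})$, where $R$ is equality or a relation of $\bK^*$ and $i_1,\dots,i_k<d$.

For $\Theta\subseteq\bM^*$, let $\widehat\Theta\subseteq\bK^*$ consist of the coordinates of the representatives of its points. Each $f\in\emb(\Theta,\bM^*)$ induces $\hat f\in\emb(\widehat\Theta,\bK^*)$ with $\hat f(r(a))=r(f(a))$. Since $\bK$ eliminates quantifiers, each map $g\colon\widehat\Theta\to K$ preserving $\bK$-types induces a map $\bar g\colon\Theta\to M$, continuously in $g$. Likewise each $\eta\in\emb(\bK,\bK)$ induces $\bar\eta\in\emb(\bM,\bM)$, and $\eta\hat f$ induces $\bar\eta f$. So it suffices to apply Definition~\ref{Def:Canonizing} in $\bK^*$ to the colorings $g\mapsto\chi_i(\bar g)$, extended by a constant.
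\end{proof}

\section{Background on completions}\label{Sec:Completions}

\textbf{From now until Section~\ref{Sec:Optimality}, fix} a binary \fr structure $\bK$ in a language $\cL$, with underlying set $\omega$. Put
\[
\Sigma=\{\tp(a,b):a,b\in K\},\qquad \Sigma_{=}=\{\tp(a,a):a\in K\}.
\]
Both sets are finite.

\begin{defin}\label{Def:Consistent}
A \emph{$\bK$-graph} is a graph $G$ with a label $\lambda(u,v)\in\Sigma$ for each ordered pair of equal or adjacent vertices, such that each vertex and each edge carries the labels of some point or some pair of distinct points of $\bK$. A \emph{homomorphism} of $\bK$-graphs preserves edges and labels. We regard $\bK$ as a complete $\bK$-graph, and a \emph{completion} of $G$ is a homomorphism $G\to\bK$.

A closed walk $u_0,\dots,u_r=u_0$ in $G$ is \emph{completable} if there are $a_0,\dots,a_r=a_0$ in $\bK$ with $\tp(a_i,a_{i+1})=\lambda(u_i,u_{i+1})$ for all $i<r$. We call $G$ \emph{$n$-consistent} if all its closed walks are completable and all its subgraphs with at most $n$ vertices have completions. We call $\bK$ \emph{locally finite up to cycles} if there is $n\geq3$ such that every finite $n$-consistent $\bK$-graph has a completion.
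\end{defin}

\begin{lemma}\label{Lem:Complete}
If $n$ witnesses that $\bK$ is locally finite up to cycles, then $\bK$ is finitely bounded, and every countable $n$-consistent $\bK$-graph has a completion.
\end{lemma}

\begin{proof}
Let $\bA$ be a finite structure whose substructures of size at most $n$ embed into $\bK$, and view it as a complete $\bK$-graph. Given a closed walk $u_0,\dots,u_r$, use ultrahomogeneity and the sets $\{u_0,u_i,u_{i+1}\}$ to choose $a_0,\dots,a_r$ successively with $\tp(a_0,a_i)=\lambda(u_0,u_i)$ and $\tp(a_i,a_{i+1})=\lambda(u_i,u_{i+1})$. Then $a_r=a_0$. So $\bA$ is $n$-consistent, and any completion of it is an embedding.

For the second claim, the types of the completions of the initial segments of the graph form a finitely branching tree. Take a branch by K\"onig's lemma and realize it by ultrahomogeneity.
\end{proof}

\begin{exa}\label{Exa:Examples}
The following are locally finite up to cycles.
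\begin{enumerate}
\item Limits of finitely constrained binary free amalgamation classes. Put no relations on the non-adjacent pairs. A forbidden substructure would then be a clique of the original graph, of bounded size.
\item The generic partial order and the rationals. Take the transitive closure, and for the rationals a linear extension of it.
\item The generic metric space with distances in $\{1,\dots,\delta\}$ and no $k$ points at mutual distance $1$, where $\delta\geq2$ and $k\geq3$. Take the path metric truncated at $\delta$. It creates no new distance $1$.
\item The primitive metrically homogeneous graphs of generic type and finite diameter in Cherlin's catalogue, viewed as metric spaces. Their completion problems have finitely many obstacles \cite{Aranda}.
\item Free superpositions of two structures which are locally finite up to cycles and have strong amalgamation. With strong amalgamation a completion can be made injective, by moving one vertex at a time to a new realization of its type over the images of its neighbors. Two injective completions can then be superposed.
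\end{enumerate}
\end{exa}

\section{Level types and histories}\label{Sec:Types}

\textbf{Assume from now on} that $\bK$ is finitely bounded, with bound $N\geq2$. We work with the tree of $1$-types over initial segments of $\bK$. As in \cite{ZUpper,Exact}, we record which configurations can still appear above a set of nodes.

For $x\geq m-1$, put $t_m(x)=(\tp(j,x))_{j<m}$, and let $T_m=\{t_m(x):x\geq m-1\}$. The \emph{cone} of $t\in T_m$ is $[t]=\{x\geq m-1:t_m(x)=t\}$. Thus $T_0$ has one node, whose cone is $K$. For $m\geq1$ we call $t_m(m-1)$ the \emph{leaf} of $T_m$. Its cone is $\{m-1\}$.

For $t\in T_m$ and $U\subseteq\Sigma$, put $A(t,U)=\{j<m:t(j)\in U\}$. For finite $A,B\subseteq\omega$, write $A\preceq B$ if $A=B$ or $\min(A\mathbin{\triangle}B)\in B$. This linear order extends inclusion.

\begin{defin}\label{Def:LevelType}
Let $\bT_m$ be the structure on $T_m$ with the following relations.
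\begin{itemize}
\item For $U,V\subseteq\Sigma$, $I_{U,V}(s,t)$ holds iff $A(s,U)\subseteq A(t,V)$.
\item For $U,V\subseteq\Sigma$, $O_{U,V}(s,t)$ holds iff $A(s,U)\preceq A(t,V)$.
\item For each type $p$ of a $k$-tuple of $\bK$ with $1\leq k\leq N$, $R_p(s_1,\dots,s_k)$ holds iff some tuple in $[s_1]\times\dots\times[s_k]$ has type $p$.
\end{itemize}
This language is finite and independent of $m$. A \emph{level type} is a structure isomorphic to a non-empty substructure of some $\bT_m$.
\end{defin}

A node $t$ is a leaf iff $I_{\Sigma_=,\emptyset}(t,t)$ fails, so we may speak of the leaf of a level type, when it has one. Comparing the tuples $(A(t,U))_{U\subseteq\Sigma}$ lexicographically with respect to $\preceq$ gives a linear order on each level type, and embeddings preserve it. In particular, level types are rigid.

For $S\subseteq T_m$, let $P(S)$ be the set $\{A(t,U):t\in S,\ U\subseteq\Sigma\}$ with the orders $\subseteq$ and $\preceq$. This is a partial order with a linear extension. Together with the map $(t,U)\mapsto A(t,U)$, it is determined by the level type of $S$. Let $\bK_S$ be the substructure of $\bK$ on $\bigcup_{t\in S}[t]$, with a unary predicate for each \emph{part} $[t]$.

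\begin{lemma}\label{Lem:Cones}
The structure $\bK_S$ is ultrahomogeneous, and it is determined up to isomorphism by the level type of $S$.
\end{lemma}

\begin{proof}
As $\cL$ is binary, the union of a finite partial isomorphism of $\bK_S$ with the identity on $m=\{0,\dots,m-1\}$ is a partial isomorphism of $\bK$. Any automorphism extending it preserves each cone. So $\bK_S$ is ultrahomogeneous, and it remains to recover its age from the level type.

Let $\bB$ be a finite $\cL$-structure divided into parts indexed by $S$. If $\bB$ embeds into $\bK_S$, then $R_p(s_1,\dots,s_k)$ holds whenever a tuple of $\bB$ of length $k\leq N$ has type $p$ and lies in the parts $s_1,\dots,s_k$. Conversely, suppose this condition holds. The part of the leaf, if present, has at most one point, which we identify with $m-1$. Form a structure on $m\cup B$ which agrees with $\bK$ on $m$ and with $\bB$ on $B$, and in which $\tp(j,b)=t(j)$ for $j<m$ and $b$ in the part $t$. By the condition, this is well defined, and all its substructures of size at most $N$ embed into $\bK$. So it embeds into $\bK$, and by ultrahomogeneity it does so fixing $m$ pointwise. This embeds $\bB$ into $\bK_S$.
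\end{proof}

We may therefore write $P(\sigma)$ and $\bK_\sigma$ for any level type $\sigma$.

Restricting sequences gives a map $\pi\colon T_{m+1}\to T_m$ onto the non-leaf nodes. We have $[t]\subseteq[\pi(t)]$ and $A(\pi(t),U)=A(t,U)\cap m$. Hence $\pi$ preserves all the relations of Definition~\ref{Def:LevelType}, though not necessarily their negations.

\begin{defin}\label{Def:Step}
A \emph{step} is a surjection $\pi\colon\sigma\to\sigma^-$ of level types which is isomorphic either to a restriction map $S\to\pi[S]$ with $\emptyset\neq S\subseteq T_{m+1}$, or to the identity of a leafless level type. We call $\sigma$ its \emph{source} and $\sigma^-$ its \emph{target}. A step is \emph{trivial} if it is an isomorphism, and we denote trivial steps by $1$. If $e$ is a step and $\rho$ is a non-empty subset of its source, then $e|_\rho$ is the step $\rho\to\pi[\rho]$.
\end{defin}

The target of a step has no leaf. Every step preserves all relations, and there is an $\cL$-embedding $\bK_\sigma\to\bK_{\sigma^-}$ which sends the part of each $t$ into the part of $\pi(t)$.

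\begin{defin}\label{Def:History}
Let $\emptyset\neq X\subseteq\omega$. For each $m$ such that $X\setminus m\neq\emptyset$, put
\[
S_m(X)=\{t_{m+1}(x):x\in X,\ x\geq m\}\subseteq T_{m+1},
\]
and let $e_m(X)$ be the step $S_m(X)\to\pi[S_m(X)]$. The \emph{history} of $X$ is the sequence of isomorphism types of the non-trivial steps $e_m(X)$, in order of increasing $m$.
\end{defin}

The target of $e_0(X)$ is $\bT_0$, and the target of $e_{m+1}(X)$ is $S_m(X)$ with its leaf, if any, removed. The set $S_m(X)$ has a leaf iff $m\in X$, and in that case $e_m(X)$ is non-trivial.

\begin{defin}\label{Def:KStar}
Let $R$ be equality or a relation of Definition~\ref{Def:LevelType}, and let $\bar x$ be a tuple from $K$ of the same arity. Let $\tau_R(\bar x)$ be the least $m\leq\min\bar x$ such that $R$ fails of $t_{m+1}(\bar x)$, or $\infty$ if there is none. Let $\bK^*$ be the expansion of $\bK$ by the finitely many relations $\tau_R(\bar x)\leq\tau_{R'}(\bar y)$.
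\end{defin}

\begin{lemma}\label{Lem:History}
If $\emptyset\neq\Theta\subseteq\bK^*$ and $f\in\emb(\Theta,\bK^*)$, then $f$ is increasing, and $\Theta$ and $f[\Theta]$ have the same history.
\end{lemma}

\begin{proof}
For $R=I_{\Sigma_=,\emptyset}$ we have $\tau_R(x,x)=x$. Thus $f$ is increasing, and $\tau_R(\bar x)\mapsto\tau_R(f(\bar x))$ is an order isomorphism $m\mapsto m'$ between the finite values of the functions $\tau_R$ on $\Theta$ and on $f[\Theta]$, which extends $f$.

Every relation holds in $\bT_0$, and restriction preserves relations. So if $\min\bar x\geq m$, then $R$ holds of $t_m(\bar x)$ iff $\tau_R(\bar x)\geq m$, and $R$ holds of $t_{m+1}(\bar x)$ iff $\tau_R(\bar x)>m$. It follows that the finite values above are exactly the indices of the non-trivial steps, and that $t_{m+1}(x)\mapsto t_{m'+1}(f(x))$ induces an isomorphism of $e_m(\Theta)$ with $e_{m'}(f[\Theta])$.
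\end{proof}

\section{Sparse towers}\label{Sec:Towers}

\subsection{Sparse Ramsey maps}

A \emph{complex} is a set of vertices with a family of non-empty finite subsets, called \emph{cells}, which contains all singletons and is closed under non-empty subsets. The non-empty subsets of a cell are its \emph{faces}. Every set of vertices is regarded as a complex with the cells that it contains. A \emph{map of complexes} sends each cell injectively onto a cell.

A \emph{simplex} is a complex whose vertex set is a cell. The \emph{tree complexes} form the least class which contains the simplices and is closed under disjoint union and under gluing two disjoint members along a bijection between a cell of one and a cell of the other. By induction, every non-empty subset of a tree complex is a tree complex.

\begin{defin}
Let $f\colon C'\to C$ be a map of complexes.
\begin{enumerate}
\item We call $f$ \emph{$n$-sparse} if for each non-empty $H\subseteq C'$ with $|H|\leq n$, the map $f|_H$ factors through a tree complex.
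\item We call $f$ \emph{$r$-Ramsey} if for each $r$-coloring $\chi$ of the cells of $C'$, there is an $r$-coloring $\chi_0$ of the cells of $C$ with the following property. Every cell of $C$ is the image of a cell all of whose faces $b$ satisfy $\chi(b)=\chi_0(f[b])$.
\end{enumerate}
\end{defin}

A composition of $r$-Ramsey maps is $r$-Ramsey. The next lemma is a version for complexes of the partite construction of Ne\v{s}et\v{r}il and R\"odl \cite{NRPartite}, iterated as in \cite{HN}.

\begin{lemma}\label{Lem:Partite}
For every finite complex $C$ and all $n,r\geq1$, there is an $n$-sparse $r$-Ramsey map from a finite complex to $C$.
\end{lemma}

\begin{proof}
We first construct an $r$-Ramsey map $f\colon C'\to C$ with the following property.
\begin{itemize}
\item[$(*)$] If $f$ is injective on a non-empty set $H$, then either $f[H]$ is a cell, or $H$ is the union of proper subsets $H_1,H_2$ such that every cell of $H$ lies in $H_1$ or in $H_2$, and $f[H_1\cap H_2]$ is empty or a cell.
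\end{itemize}
List the cells of $C$ as $c_1,\dots,c_q$. We build complexes $P_0,\dots,P_q$, each with a map $f$ to $C$ satisfying $(*)$. Let $P_0$ be a disjoint union of simplices, one mapped onto each $c_j$.

Given $P_{j-1}$, let $Q=f^{-1}[c_j]$, and let $\Omega$ be the set of cells of $Q$ that map onto $c_j$. By the Hales--Jewett theorem \cite{HJ}, choose $k$ such that every $r$-coloring of $\Omega^k$ has a monochromatic combinatorial line. Let $Q^{(k)}$ be the set of $k$-tuples of vertices of $Q$ with a common image under $f$, and let $f$ send each tuple to that image. Declare a subset of $Q^{(k)}$ to be a cell if $f$ is injective on it and all its coordinate projections are cells. The cells that map onto $c_j$ correspond to the members of $\Omega^k$.

Each line $\ell$ of $\Omega^k$ gives a map $\hat\ell\colon Q\to Q^{(k)}$. At a variable position of $\ell$, the tuple $\hat\ell(v)$ has the entry $v$. At a position with constant letter $d\in\Omega$, its entry is the vertex of $d$ lying over $f(v)$. This map is an isomorphism onto its image, and it sends the members of $\Omega$ to the points of $\ell$. Form $P_j$ by attaching to $Q^{(k)}$, for each line $\ell$, a new copy of $P_{j-1}$ along $\hat\ell$, and adding no other cells. Each copy contains only its own cells, and each $r$-coloring of the cells over $c_j$ is constant on one of the copies.

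To check $(*)$, let $f$ be injective on $H\subseteq P_j$. If $H\subseteq Q^{(k)}$, then $f[H]\subseteq c_j$ is a cell. Otherwise some attached copy $P$ meets $H\setminus Q^{(k)}$. If $H\subseteq P$, use $(*)$ for $P_{j-1}$. If not, take $H_1=H\cap P$ and $H_2=H\setminus(P\setminus Q^{(k)})$.

Put $C'=P_q$. Given a coloring, we pass successively to copies of $P_{q-1},\dots,P_0$. In the final copy of $P_0$, the color of a cell depends only on its image. So $f$ is $r$-Ramsey.

Now put $C_1=C$ and $C_{m+1}=(C_m)'$. We show by induction that the composite map $C_m\to C$ is $m$-sparse, the case $m=1$ being clear. Let $H\subseteq C_{m+1}$ have at most $m+1$ vertices, and write $f$ for the map $C_{m+1}\to C_m$. If $f$ is not injective on $H$, apply the induction hypothesis to $f[H]$. If $f[H]$ is a cell, factor through that simplex. Otherwise take $H_1,H_2$ from $(*)$. The maps $f[H_i]\to C$ factor through tree complexes. Gluing these along the images of $f[H_1\cap H_2]$ gives a tree complex through which $H\to C$ factors.
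\end{proof}

\subsection{The tower}

A complex is \emph{typed} if each cell carries the structure of a level type, with its faces carrying the induced substructures. A typed complex \emph{over} a typed complex $D$ is a typed complex $C$ with a function $\pi\colon C\to D$ such that, for each cell $d$ of $C$, the set $\pi[d]$ is a cell and $\pi\colon d\to\pi[d]$ is a step. Note that $\pi$ need not be injective on cells.

A \emph{request} over $D$ is a pair $(c,e)$, where $c$ is a cell of $D$ and $e$ is a step, taken up to isomorphism, whose target is isomorphic to $c$. A cell $d$ of $C$ \emph{realizes} $(c,e)$ if $\pi[d]=c$ and the step $d\to c$ is isomorphic to $e$. Let $\rho$ be a non-empty subset of the source of $e$. By rigidity, $\rho$ determines a face $d|_\rho$ of $d$, and its image under $e$ determines a face $c|_\rho$ of $c$. Then $d|_\rho$ realizes $(c|_\rho,e|_\rho)$.

\begin{prop}\label{Prop:Level}
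For each countable typed complex $D$ and each $n\geq1$, there is a countable typed complex $D'$ over $D$ with the following properties.
\begin{enumerate}
\item There are functions $h_U$, for $U\subseteq\Sigma$, from $D'$ to a single partial order such that whenever $u$ and $v$ lie in a common cell, $h_U(u)\leq h_V(v)$ iff $I_{U,V}(u,v)$.
\item Each non-empty $H\subseteq D'$ with $|H|\leq n$ maps onto the vertices of a typed tree complex over $D$, by a map of complexes that commutes with $\pi$ and is an isomorphism of level types on each cell.
\item For each request $(c,e)$ over $D$, there is an ultrafilter $\cU(c,e)$ on the set of cells of $D'$ realizing it, such that $d\mapsto d|_\rho$ sends $\cU(c,e)$ to $\cU(c|_\rho,e|_\rho)$ for every $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
Recall that a class of finite structures is \emph{Ramsey} if for all members $\bA,\bB$ and every $r$, there is a member $\bC$ such that each $r$-coloring of $\emb(\bA,\bC)$ is constant on $g\circ\emb(\bA,\bB)$ for some $g\in\emb(\bB,\bC)$. The finite partial orders with a linear extension form a Ramsey class \cite{NRPosets,PTW}. So do the finite linearly ordered structures in any finite relational language \cite{NR}.

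Fix $r\geq1$ and a finite set $E$ of requests closed under $(c,e)\mapsto(c|_\rho,e|_\rho)$. Write $\sigma_e$ for the source of $e$, equipped with its linear order. Choose a finite partial order with a linear extension $\bB_1$, and a finite ordered structure $\bB_2$, into which $P(\sigma_e)$ and $\sigma_e$ respectively embed for all $(c,e)\in E$. The two Ramsey theorems and the usual product argument give $\bC_1$ and $\bC_2$ with the following property. Suppose that for each $(c,e)\in E$ we are given an $r$-coloring of
\[
\emb(P(\sigma_e),\bC_1)\times\emb(\sigma_e,\bC_2).
\]
Then there are copies of $\bB_1$ in $\bC_1$ and of $\bB_2$ in $\bC_2$ such that each coloring is constant on the pairs of embeddings into these copies.

For $(c,e)\in E$ and a pair $(f_1,f_2)$ in the displayed set, regard $e$ as a map $\sigma_e\to c$, and form the set
\[
\bigl\{\bigl(e(t),\ (f_1(A(t,U)))_{U\subseteq\Sigma},\ f_2(t)\bigr):t\in\sigma_e\bigr\}.
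\]
These sets are the cells of a finite complex $C$. The third coordinates give each cell a level type, induced from $\bC_2$. The first coordinates make $C$ a typed complex over $D$, and the second coordinates give functions as in (1). Each cell determines $(c,e,f_1,f_2)$. By the choice of $\bC_1$ and $\bC_2$, the following holds.
\begin{itemize}
\item[$(**)$] For each $r$-coloring $\chi$ of the cells, there are cells $d_{c,e}$ realizing the requests $(c,e)\in E$ such that $\chi(d_{c,e}|_\rho)=\chi(d_{c|_\rho,e|_\rho})$ for all $\rho$.
\end{itemize}
By Lemma~\ref{Lem:Partite}, take an $n$-sparse $r$-Ramsey map $C_{E,r}\to C$. Pull back the level types, $\pi$, and the functions $h_U$. Then $C_{E,r}$ satisfies (1), and it satisfies $(**)$ because the map is $r$-Ramsey. For (2), factor $H\to C$ through a tree complex, restrict that complex to the image of $H$, and pull back the level types and $\pi$ from $C$.

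Let $D'$ be the disjoint union of all the complexes $C_{E,r}$. It satisfies (1) and (2). For (3), consider the compact space of all choices of ultrafilters $\cU(c,e)$. For each $(c,e)$, each $\rho$, and each set $Y$ of cells, we must meet the closed condition
\[
Y\in\cU(c|_\rho,e|_\rho)\iff\{d:d|_\rho\in Y\}\in\cU(c,e).
\]
Given finitely many of these conditions, color the cells by their membership in the sets $Y$ involved, and apply $(**)$ in a suitable $C_{E,r}$. The principal ultrafilters at the cells $d_{c,e}$ meet the given conditions. Compactness gives (3).
\end{proof}

\textbf{Fix $n\geq1$ and a tower} $D_0,D_1,\dots$, where $D_0$ is the one-vertex complex with level type $\bT_0$, and $D_{l+1}$ is obtained from $D_l$ by Proposition~\ref{Prop:Level}. For $z\in D_k$ and $l\leq k$, let $z^l\in D_l$ be the image of $z$ under the appropriate iterate of $\pi$. A vertex $z$ is a \emph{leaf} if it is the leaf of the level type on $\{z\}$. Since targets of steps are leafless, $z^l$ is not a leaf when $l<k$.

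\subsection{The graph of leaves}

\begin{defin}\label{Def:G}
The vertices of $G$ are the leaves of the complexes $D_l$. Leaves $x\in D_l$ and $z\in D_k$ with $l<k$ are adjacent iff $\{x,z^l\}$ is a cell. In that case, $\lambda(x,z)$ and $\lambda(z,x)$ are the unique $p,p'\in\Sigma$ with $R_p(x,z^l)$ and $R_{p'}(z^l,x)$. The label $\lambda(x,x)$ is the unique $p\in\Sigma$ with $R_p(x,x)$.
\end{defin}

Uniqueness holds because the cone of the leaf of $T_m$ is $\{m-1\}$, and $\tp(m-1,y)=t(m-1)$ for all $y\in[t]$. Since steps preserve relations, $R_{\lambda(z,z)}(z^l,z^l)$ holds. So the edge labels agree with the vertex labels, and $G$ is a countable $\bK$-graph. The next two lemmas show that $G$ is $n$-consistent.

The first adapts the argument of \cite{Cycles}, which examines a cycle from its lowest vertex. The idea of recording path constraints in a partial order comes from the treatment of metric spaces in \cite{Mas,Hub}.

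\begin{lemma}\label{Lem:Cycles}
Every closed walk in $G$ is completable.
\end{lemma}

\begin{proof}
For $U\subseteq\Sigma$ and $p\in\Sigma$, put
\[
Up=\{\tp(y,b):y,a,b\in K,\ \tp(y,a)\in U,\ \tp(a,b)=p\}.
\]
In every level type, $R_p(s,t)$ implies $I_{U,Up}(s,t)$. Indeed, if $a\in[s]$ and $b\in[t]$ satisfy $\tp(a,b)=p$, then $\tp(j,a)\in U$ implies $\tp(j,b)\in Up$.

Let $u_0,\dots,u_r=u_0$ be a closed walk, rotated so that $u_0\in D_l$ with $l$ least. Put $p_i=\lambda(u_i,u_{i+1})$, $U_0=\Sigma_=$, and $U_{i+1}=U_ip_i$. By ultrahomogeneity and induction, $U_i$ is the set of types $\tp(a_0,a_i)$ arising from sequences $a_0,\dots,a_i$ in $\bK$ with $\tp(a_j,a_{j+1})=p_j$ for $j<i$.

Since $\pi$ sends cells to cells and preserves relations, $\{u_i^l,u_{i+1}^l\}$ is a cell in which $R_{p_i}(u_i^l,u_{i+1}^l)$ holds. By Proposition~\ref{Prop:Level}(1),
\[
h_{U_0}(u_0)\leq h_{U_1}(u_1^l)\leq\dots\leq h_{U_r}(u_0).
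\]
Thus $I_{\Sigma_=,U_r}(u_0,u_0)$ holds. As $u_0$ is a leaf, $U_r$ meets $\Sigma_=$. So the walk is completable.
\end{proof}

\begin{lemma}\label{Lem:Local}
Every subgraph of $G$ with at most $n$ vertices has a completion.
\end{lemma}

\begin{proof}
Let $H$ be a non-empty set of at most $n$ leaves, and let $H_l$ be the set of all $z^l$ that are defined for $z\in H$. By induction on $l$, up to the highest level meeting $H$, we find a structure $\bM\equiv\bK$ and sets $W_u\subseteq M$, for $u\in H_0\cup\dots\cup H_l$, such that:
\begin{enumerate}
\item[(a)] $W_u\subseteq W_{\pi(u)}$ whenever $u\notin H_0$;
\item[(b)] for each cell $c\subseteq H_j$ with $j\leq l$, the substructure $\bW_c$ of $\bM$ with parts $(W_u)_{u\in c}$ is elementarily equivalent to $\bK_c$.
\end{enumerate}
For $l=0$, take $\bM=\bK$ and $W_u=K$. Suppose we have reached $l$. Passing to an elementary extension of $\bM$ with its predicates $W_u$ preserves (a) and (b). So we may assume that this structure, and hence each $\bW_c$, is $\aleph_1$-saturated.

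\begin{claim}
Let $C$ be a typed tree complex over $D_l$ with $\pi[C]\subseteq H_l$. Then there are sets $W_u\subseteq W_{\pi(u)}$, for $u\in C$, such that $\bW_d\cong\bK_d$ for every cell $d$ of $C$. Moreover, any such choice on a single cell extends to all of $C$.
\end{claim}

\begin{proof}[Proof of claim]
First let $C$ be a simplex with vertex set $d$, and put $c=\pi[d]$. Since $d\to c$ is a step, there is an $\cL$-embedding $\iota\colon\bK_d\to\bK_c$ sending the part of each $u$ into the part of $\pi(u)$. If sets are already given on a face $b$, fix an isomorphism $\alpha\colon\bK_b\to\bW_b$. Otherwise let $\alpha$ be empty. Then $\alpha\iota^{-1}$ embeds a substructure of $\bK_c$ into $\bW_c$. By Lemma~\ref{Lem:Cones}, $\bK_c$ eliminates quantifiers, so this map is elementary. By saturation it extends to an embedding $\beta\colon\bK_c\to\bW_c$. The images of the parts of $\bK_d$ under $\beta\iota$ are as required.

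If $C$ is glued from two tree complexes, extend first over one that contains the given cell, and then from the common cell over the other. Disjoint unions are immediate.
\end{proof}

Apply the claim to the tree complex that Proposition~\ref{Prop:Level}(2) gives for $H_{l+1}$, and pull the sets back to $H_{l+1}$. This completes the induction.

For $z\in H$, condition (b) shows that $W_z$ is a single point $w_z$, with $\tp(w_z,w_z)=\lambda(z,z)$. Suppose that $x\in H\cap D_l$ is adjacent to a leaf $z\in H$ of higher level. Then $w_z\in W_{z^l}$ by (a), so (b) for the cell $\{x,z^l\}$ gives $\tp(w_x,w_z)=\lambda(x,z)$. As $\bM\equiv\bK$, the finite set $\{w_z:z\in H\}$ embeds into $\bK$.
\end{proof}

\section{Infinite-dimensional Ramsey theorems}\label{Sec:Main}

\begin{theorem}\label{Thm:Sparse}
Every finitely bounded binary \fr structure $\bK$ has an expansion $\bK^*$ in a finite language such that, for each $n$, some countable $n$-consistent $\bK$-graph $G$ has the following property. Given finitely many non-empty substructures $\Theta_i\subseteq\bK^*$ and finite Souslin-measurable colorings $\chi_i$ of $G^{\Theta_i}$, there is a homomorphism $\eta\colon\bK\to G$ such that each $\chi_i$ is constant on $\eta\circ\emb(\Theta_i,\bK^*)$.
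\end{theorem}

We first deduce the main theorem from it.

\begin{theorem}\label{Thm:Main}
Let $\bK$ be a binary \fr structure which is locally finite up to cycles. Let $\bM$ be $\bK$, or any infinite structure in a finite relational language interpretable in $\bK$ without parameters. Then $\bM$ has finite big Ramsey degrees and admits a recurrent big Ramsey structure in a finite language. Every such big Ramsey structure has the Galvin--Prikry property.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:Complete}, $\bK$ is finitely bounded, and for suitable $n$ the graph $G$ of Theorem~\ref{Thm:Sparse} has a completion $\phi\colon G\to\bK$. Given finite Souslin-measurable colorings $\chi_i$ of $K^{\Theta_i}$, the colorings $f\mapsto\chi_i(\phi f)$ of $G^{\Theta_i}$ are also Souslin-measurable. Take $\eta$ for them from Theorem~\ref{Thm:Sparse}. Then $\phi\eta$ is a homomorphism $\bK\to\bK$ of $\bK$-graphs, hence an embedding. So $\bK^*$ is canonizing, and Propositions~\ref{Prop:Interpret} and~\ref{Prop:Extract} apply.
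\end{proof}

The rest of this section proves Theorem~\ref{Thm:Sparse} for the expansion of Definition~\ref{Def:KStar} and the graph of Definition~\ref{Def:G}. The argument follows the Galvin--Glazer method, as developed by Carlson \cite{Carlson} and Todorcevic \cite{Stevo}.

\subsection{Absorbing the trivial steps}

We regard all ultrafilters below as ultrafilters on the set of all cells of the tower. For a request $(c,e)$ with $c\subseteq D_l$, let $\ext(c,e)$ be the set of cells $d\subseteq D_k$, for $k>l$, which project onto $c$ in such a way that the step $d\to\pi[d]$ is isomorphic to $e$ and all the remaining steps down to $c$ are trivial.

If $\cU$ is an ultrafilter and $\Phi(d)$ is an ultrafilter for $\cU$-almost every $d$, put
\[
\cU\Phi=\{Y:\{d:Y\in\Phi(d)\}\in\cU\}.
\]
This is the limit of $\Phi(d)$ along $\cU$.

\begin{lemma}\label{Lem:Idempotent}
There are ultrafilters $\cV(c,e)$, one for each request over each $D_l$, such that:
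\begin{enumerate}
\item $\ext(c,e)\in\cV(c,e)$;
\item the map $d\mapsto d|_\rho$ sends $\cV(c,e)$ to $\cV(c|_\rho,e|_\rho)$;
\item $\cV(c,1)\,\cV(\cdot,e)=\cV(c,e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cS$ be the set of families $\Phi=(\Phi(c))$ of ultrafilters, indexed by the leafless cells, such that $\ext(c,1)\in\Phi(c)$ and each map $d\mapsto d|_\rho$ sends $\Phi(c)$ to $\Phi(c|_\rho)$. This is a compact Hausdorff space. By Proposition~\ref{Prop:Level}(3), it contains $\Upsilon=(\cU(c,1))_c$.

Define $(\Phi\Psi)(c)=\Phi(c)\Psi$. This ultrafilter contains $\ext(c,1)$, and its image under $d\mapsto d|_\rho$ is
\[
\lim_{d\to\Phi(c)}\Psi(d|_\rho)=\lim_{b\to\Phi(c|_\rho)}\Psi(b)=(\Phi\Psi)(c|_\rho).
\]
So $\Phi\Psi\in\cS$. The product is associative and continuous in $\Phi$. Hence $\cS\Upsilon$ is a compact subsemigroup, and by the Ellis--Numakura lemma it contains an idempotent $\Lambda=\Phi_0\Upsilon$. Put $\Phi=\Lambda\Phi_0$. Then $\Phi\Upsilon=\Lambda$ and $\Lambda\Phi=\Phi$.

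Set $\cV(c,e)=\Phi(c)\,\cU(\cdot,e)$. Item (1) is clear. Item (2) follows from Proposition~\ref{Prop:Level}(3) by the computation displayed above. Finally $\cV(c,1)=\Lambda(c)$, so (3) follows from $\Lambda\Phi=\Phi$.
\end{proof}

\subsection{Large trees}

Let $\cT$ be a countable tree of finite sequences in which either all maximal branches have the same finite length or all are infinite. Suppose that each non-terminal node has an ultrafilter on its set of immediate successors. A subtree is \emph{large} if it contains the root and almost all immediate successors of each of its nodes that is not terminal in $\cT$. The next lemma is a form of the ultra-Ellentuck theorem, which goes back to Louveau; see \cite[Chapter 7]{Stevo}. We include the proof.

\begin{lemma}\label{Lem:Trees}
Every finite Souslin-measurable coloring of the maximal branches of $\cT$ is constant on the maximal branches of some large subtree.
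\end{lemma}

\begin{proof}
For finite height, use backward induction. Suppose the branches are infinite. An \emph{$s$-tree} is a subtree which contains $s$, has only nodes comparable with $s$, and contains almost all immediate successors of each of its nodes extending $s$. The sets of branches of $s$-trees form a base for a topology finer than the usual one, and we work in this topology.

Let $\frakX$ be open, and call $s$ \emph{good} if some $s$-tree has all its branches in $\frakX$. If almost all immediate successors of $s$ are good, so is $s$. Hence if $s$ is not good, there is an $s$-tree with no good node extending $s$. It has no branch in $\frakX$, since all sufficiently long initial segments of a member of $\frakX$ are good. Thus for each $s$, some $s$-tree has its branches inside $\frakX$ or outside $\frakX$. If $\frakX$ is dense, the first case holds.

Let $F_0\subseteq F_1\subseteq\cdots$ be closed and nowhere dense. For each $s$, choose an $s$-tree $\cT_s$ with no branch in $F_{|s|}$. The nodes $t$ which lie in $\cT_s$ for every initial segment $s$ of $t$ form a large subtree with no branch in $\bigcup_kF_k$.

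Finite intersections of large subtrees are large. So each set with the Baire property contains or avoids the branches of some large subtree. In any topological space, the sets with the Baire property form a $\sigma$-algebra closed under the Souslin operation \cite[29.14]{Kechris}. Hence this applies to each color class, and we intersect the resulting subtrees.
\end{proof}

\subsection{The proof of Theorem~\ref{Thm:Sparse}}

By Lemmas~\ref{Lem:Cycles} and~\ref{Lem:Local}, $G$ is $n$-consistent. Fix the structures $\Theta_i$ and the colorings $\chi_i$. For a cell $d$, let $d^\circ$ be $d$ with its leaf, if any, removed.

Let $(e^i_0,e^i_1,\dots)$ be the history of $\Theta_i$. Let $\cT_i$ be the tree of sequences $(d_0,\dots,d_{k-1})$, no longer than this history, such that $d_j\in\ext(d_{j-1}^\circ,e^i_j)$ for $j<k$, where $d_{-1}=D_0$. This makes sense because the steps omitted from a history are isomorphisms. Give the immediate successors of $(d_0,\dots,d_{k-1})$ the ultrafilter $\cV(d_{k-1}^\circ,e^i_k)$.

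A maximal branch of $\cT_i$ determines a member of $G^{\Theta_i}$, which sends the $j$th element of $\Theta_i$ to the $j$th leaf that occurs along the branch. This assignment is continuous. By Lemma~\ref{Lem:Trees}, there is a large subtree $\cT_i'$ such that $\chi_i$ is constant on the maps determined by its maximal branches. For $s\in\cT_i'$, put $Y^i_s=\{d:s^\frown d\in\cT_i'\}$.

Starting from $b_{-1}=D_0$, we choose cells
\[
b_m\in\ext(b_{m-1}^\circ,e_m(\omega)),\qquad m<\omega.
\]
Thus $b_m\cong\bT_{m+1}$. For $X\subseteq\omega$ with $X\setminus m\neq\emptyset$, let $b_m(X)$ be the face of $b_m$ corresponding to $S_m(X)$, and let $c_m(X)$ be the face of $b_{m-1}^\circ$ corresponding to the target of $e_m(X)$. Let $s_m(X)$ be the sequence of the cells $b_j(X)$ for those $j<m$ with $e_j(X)$ non-trivial. We maintain the following.
\begin{itemize}
\item[$(\dagger)_m$] If $X$ has the same history as $\Theta_i$ and $X\setminus m\neq\emptyset$, then $s=s_m(X)$ belongs to $\cT_i'$, and $Y^i_s\in\cV(c_m(X),e^i_{|s|})$.
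\end{itemize}
The step $e^i_{|s|}$ exists because each member of $X\setminus m$ contributes a non-trivial step. For $m=0$, the condition holds because $\cT_i'$ is large.

Assume $(\dagger)_m$. For each $i$ and $X$ as in that condition, write $s=s_m(X)$, and impose one requirement on $b_m$.
\begin{itemize}
\item If $e_m(X)$ is non-trivial, it is isomorphic to $e^i_{|s|}$. We require $b_m(X)\in Y^i_s$.
\item If $e_m(X)$ is trivial, we require $Y^i_s\in\cV(b_m(X),e^i_{|s|})$.
\end{itemize}
In both cases the acceptable values of $b_m(X)$ form a set in $\cV(c_m(X),e_m(X))$. In the first case this is $(\dagger)_m$, and in the second it follows from $(\dagger)_m$ and Lemma~\ref{Lem:Idempotent}(3). By Lemma~\ref{Lem:Idempotent}(2), the acceptable values of $b_m$ form a set in $\cV(b_{m-1}^\circ,e_m(\omega))$. The requirement depends only on $i$ and $S_0(X),\dots,S_m(X)$, so there are only finitely many requirements. Choose $b_m$ meeting all of them. Since $c_{m+1}(X)=b_m(X)^\circ$, we obtain $(\dagger)_{m+1}$, by largeness of $\cT_i'$ in the first case and directly in the second.

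Let $\eta(m)$ be the leaf of $b_m$. If $x<z$, then $\eta(z)$ projects to the vertex of $b_x$ corresponding to $t_{x+1}(z)$. So $\eta(x)$ and $\eta(z)$ are adjacent, with label $\tp(x,z)$. Thus $\eta\colon\bK\to G$ is a homomorphism.

Finally, let $f\in\emb(\Theta_i,\bK^*)$ and $X=f[\Theta_i]$. By Lemma~\ref{Lem:History}, $X$ has the same history as $\Theta_i$. By construction, the cells $b_m(X)$ with $e_m(X)$ non-trivial form a maximal branch of $\cT_i'$. Its leaves are the vertices $\eta(x)$ for $x\in X$, in order. Since $f$ is increasing, this branch determines the map $\eta f$. Hence $\chi_i(\eta f)$ does not depend on $f$. \qed

\section{Optimality}\label{Sec:Optimality}

Some bound on the obstructions is needed in Theorem~\ref{Thm:Main}, since Sauer \cite{Sauer03} found binary free amalgamation classes with infinitely many constraints and infinite big Ramsey degrees. The restriction on arity is needed too, since Hu \cite{Hu} found a finitely constrained ternary free amalgamation class with an infinite big Ramsey degree. We give two further limitations.

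\subsection{Ultrahomogeneity is needed}

Consider graphs whose vertices are divided into five sorts $W,X,Y,A,B$. Let $\bF$ have one vertex of each sort and be complete bipartite between $\{x,y\}$ and $\{w,a,b\}$. Call a graph \emph{$\bF$-free} if it receives no homomorphism from $\bF$. There is a countable $\omega$-categorical $\bF$-free graph $\bU$ into which all countable $\bF$-free graphs embed, and its age has a precompact Ramsey expansion \cite{CSS,HN}. The only obstruction to completing a partial graph in $\bU$ is $\bF$.

\begin{theorem}\label{Thm:NonHomogeneous}
The graph $\bU$ does not have finite big Ramsey degrees.
\end{theorem}

We count the steps of a walk, an idea used for infinitely many edge labels in \cite{HKTZ}.

\begin{proof}
Let $\bU$ have underlying set $\omega$. For $a\in A$, $b\in B$, and $w\in W$, let $\kappa_{ab}(w)$ be the least $x\in X$ adjacent to $w$, $a$, and $b$, if there is one. Given also vertices $u,v,z$, put $n_0=u$ and
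\[
n_{i+1}=\max\bigl(\{n_i\}\cup\{\kappa_{ab}(w):w\leq n_i,\ \kappa_{ab}(w)\leq z\}\bigr).
\]
Let $\gamma(u,v,z,a,b)$ be the least $i$ with $n_i\geq v$, or $0$ if there is none. We show that $\gamma$ takes every positive value in every copy of $\bU$. There are only finitely many types of $5$-tuples, so reducing $\gamma$ modulo large integers then proves the theorem.

Define a graph $\bM$ as follows. It has infinitely many vertices $w$ of sort $W$. Each has its own infinite sets $X_w,Y_w$ of neighbors of sorts $X,Y$. Let $Z$ be the union of all these sets. Mark each pair in each $X_w\times Y_w$ with $A$ or $B$, generically, so that every finite pattern of marks on one side is realized infinitely often on the other. Call a finite subset of $Z$ \emph{$A$-admissible} if it contains no pair marked $A$. For each such set, add a vertex of sort $A$ with that neighborhood. Do the same for $B$. Then $\bM$ is $\bF$-free, so we may regard it as an induced subgraph of a given copy of $\bU$.

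Let $J\subseteq Z$ be finite and let $P\subseteq J$ be $A$-admissible. A set $\cA$ of $A$-vertices of $\bM$ is \emph{dense over $(J,P)$} if for each finite $J'\supseteq J$ in $Z$ and each $A$-admissible $P'\subseteq J'$ with $P'\cap J=P$, some member of $\cA$ has neighborhood $P'$ within $J'$. Define density for $B$-vertices in the same way. A \emph{condition} is a tuple $(J,P,Q,\cA,\cB)$ with $\cA$ dense over $(J,P)$ and $\cB$ dense over $(J,Q)$. We extend conditions by extending $(J,P,Q)$ and shrinking $\cA$ and $\cB$. Call a vertex $w$ of $\bM$ \emph{open} if $P\cap Q$ is disjoint from $X_w\cup Y_w$. We need three observations.

First, for any $z$ we can extend a condition, without changing $P\cap Q$, so that all members of $\cA$ have the same neighbors in $\bU$ up to $z$, and likewise for $\cB$. We then say that the condition is \emph{settled up to $z$}. Indeed, one piece of any finite partition of $\cA$ is dense over an extension $(J',P')$ of $(J,P)$, as otherwise we could avoid the pieces one after another. The set $\cB$ is still dense over $(J',Q)$, and $P'\cap Q=P\cap Q$. Now exchange the roles of $\cA$ and $\cB$.

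Second, if $w$ is open, genericity gives $x\in X_w\setminus J$ such that $P\cup\{x\}$ is $A$-admissible and $Q\cup\{x\}$ is $B$-admissible. So we can extend the condition to make all members of $\cA\cup\cB$ adjacent to $x$, and all other open vertices stay open. The same holds for some $y\in Y_w$.

Third, if $w$ is open and the condition is settled up to $z$, then $\kappa_{ab}(w)\leq z$ is impossible for $a\in\cA$ and $b\in\cB$. Otherwise a single vertex of sort $X$ would be adjacent to $w$ and to all of $\cA\cup\cB$, and with the vertex $y$ from the second observation we would obtain $\bF$.

Start with $J=\emptyset$, with all $A$- and $B$-vertices of $\bM$, and with any $w_0$. Given an open $w_j$, choose an open $w_{j+1}>w_j$ and settle up to $w_{j+1}$. Then make $\cA\cup\cB$ adjacent to some $x_j\in X_{w_j}$. Settle up to a vertex $z_j$ of $\bM$ larger than $x_j$ and all earlier $z_i$, and pick $a_j\in\cA$ and $b_j\in\cB$.

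The neighborhoods of $a_j$ and $b_j$ converge, and their limits define a partial function $\kappa$ in the same way as $\kappa_{ab}$. It agrees with $\kappa_{a_jb_j}$ wherever either has a value at most $z_j$, and $w_{j+1}<\kappa(w_j)\leq z_j$. Put $\gamma_j=\gamma(w_0,w_{j+1},z_j,a_j,b_j)$. Then $\gamma_0=1$. Raising $z$ cannot slow the walk, so $1\leq\gamma_{j+1}\leq\gamma_j+1$. Also $\gamma_j\to\infty$, since all these walks are bounded termwise by the walk for $\kappa$ with no bound $z$. Hence $\gamma_j$ takes every positive value.
\end{proof}

\subsection{A big Ramsey structure without a recurrent one}

Consider structures divided by unary predicates into sorts $V,P_0,P_1,\dots$, with a ternary relation $S\subseteq V\times V\times P$, where $P=\bigcup_mP_m$. Say that $R\colon V\times P\to\{0,1\}$ \emph{represents} $S$ if
\[
S(v,w,a)\iff R(v,a)\neq R(w,a).
\]
The finite structures that have a representation form a \fr class, since representations can be made to agree on a common substructure by complementing some of the functions $R(\cdot,a)$. Let $\bK$ now denote its limit.

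\begin{theorem}\label{Thm:NonRecurrent}
The \fr structure $\bK$ admits a big Ramsey structure, but no recurrent one.
\end{theorem}

\begin{proof}
Let $\bM$ have a copy of $2^{<\omega}$ for each sort, with $S$ represented by $R(s,t)=R(t,s)=t(|s|)$ when $|s|<|t|$, and $R(s,t)=0$ when $|s|=|t|$. Then $\bM$ and $\bK$ embed into each other. The \emph{embedding type} of a finite tuple of nodes is obtained by deleting all coordinates other than the lengths of the nodes and of their meets. Let $\bN$ expand $\bM$ by a relation for each embedding type. There are finitely many embedding types of each length. By Milliken's theorem \cite[Chapter 6]{Stevo}, every finite coloring of the tuples of one $\bN$-type is constant on the image of some self-embedding of $\bN$.

The existence of a big Ramsey structure now follows from Hu's transfer theorem \cite[Theorem 1.1]{Hu}. For completeness, here is the argument in the language of Section~\ref{Sec:Recurrent}. Let $\Gamma_q$ be the finite set of $\bN$-types of tuples of length at most $q$ from $V\cup P_0\cup\dots\cup P_q$. Let $B_q$ be the monoid of behaviors on $\Gamma_q$ of the self-embeddings of $\bM$ that are canonical on $\Gamma_q$. By the Ramsey property of $\bN$, restriction maps $B_{q+1}$ onto $B_q$, hence the minimal ideal onto the minimal ideal. Choose coherent elements $b_q$ of the minimal ideals, with $b_q$ the behavior of $\eta_q$. Let $\bM^\dagger$ be the expansion that agrees with $\bN{\cdot}\eta_q$ on tuples with types in $\Gamma_q$, for every $q$.

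For each $c\in B_q$, the maps $b_qc$ and $b_q$ have the same image, since the image of $b_q$ has least size. So every type of $\bM^\dagger$ appears in every copy of $\bM$. Given a finite coloring $\chi$ of the tuples with types in $\Gamma_q$, choose $\zeta\in\emb(\bN,\bN)$ such that $\chi(\zeta(\bar x))$ depends only on the $\bN$-type of $\bar x$. Then $\chi(\zeta\eta_q(\bar x))$ depends only on the $\bM^\dagger$-type of $\bar x$. Thus $\bM^\dagger$ is a big Ramsey structure for $\bM$, and its pullback along an embedding $\bK\to\bM$ is one for $\bK$.

Now let $\bK'$ be any big Ramsey structure for $\bK$. We first find a representation $R'$ of $S$ which every self-embedding of $\bK'$ preserves. Fix any representation $R$, and fix $m$. Color each pair in $V\times P_m$ by its $\bK'$-type and its $R$-value. As $\bK'$ is a big Ramsey structure, there is a copy of $\bK$ on which the $R$-value is a function of the $\bK'$-type. Use this function to define $R'$ on all of $V\times P_m$. Every $\bK'$-type of a triple occurs in that copy, so $R'$ represents $S$ on all of $V\times V\times P_m$.

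Split $V$ into sets $V_0$ and $V_1$, each of which meets every infinite subset of $V$ defined by a type over a finite set. Call $m$ \emph{free on $V_i$} if every function from a finite subset of $V_i$ to $\{0,1\}$ extends to $R'(\cdot,a)$ for some $a\in P_m$. Every $m$ is free on $V_0$ or on $V_1$. Indeed, suppose that $p_0$ and $p_1$ witness the two failures. By the extension property of $\bK$, some $R'(\cdot,a)$ with $a\in P_m$ extends either $p_0\cup(1-p_1)$ or its complement $(1-p_0)\cup p_1$, a contradiction.

If $v\neq v'$, then $R'(v,\cdot)$ and $R'(v',\cdot)$ are not both constant on $P_m$. So there are $u\in V$, $i<2$, and an infinite set $J\subseteq\omega$ such that, for each $m\in J$, the function $R'(u,\cdot)$ is not constant on $P_m$ and $m$ is free on $V_i$.

Fix an injection $w\mapsto m_w$ from $V_i$ to $J$. Delete $V_{1-i}$ from $\bK$, and for each $w\in V_i$ delete all $a\in P_{m_w}$ with $R'(w,a)=1$. What remains has the extension property, and so is a copy of $\bK$. For new points of sort $V$, this holds by the choice of $V_i$. For new points of sort $P_{m_w}$, it holds by freeness, since a pattern matters only up to complementation and can be taken to vanish at $w$. The other sorts are unchanged.

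Suppose that $f\in\emb(\bK',\bK')$ has its image in this copy, and let $w=f(u)$. Then $R'(u,a)=R'(w,f(a))=0$ for all $a\in P_{m_w}$, contradicting $m_w\in J$. So $\bK'$ is not recurrent.
\end{proof}

Theorem~\ref{Thm:Sparse} holds for all finitely bounded binary \fr structures, and local finiteness is used only to complete $G$. The example in Theorem~\ref{Thm:NonRecurrent} has infinitely many unary predicates. We leave the following questions open.

\begin{que}
Does the conclusion of Theorem~\ref{Thm:Main} hold for every finitely bounded binary \fr structure?
\end{que}

\begin{que}
If a \fr structure in a finite relational language admits a big Ramsey structure, must it admit a recurrent one?
\end{que}

\end{document}
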